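# Principal components of spatially distributed functional data can be estimated under any sampling design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of functional principal components from one realization of a Gaussian field of curves, observed at sites $s_1,\dots,s_N\in\mathbb R^d$. The usual estimators are inconsistent when the sites cluster. For any $N$ distinct sites, we construct an estimator of the trace-normalized covariance operator with mean squared Hilbert–Schmidt error at most $K\log^2N/N$. The bound holds for all separable fields with a radially nonincreasing spatial spectral density, and $K$ depends only on $d$. Thus the principal components and their shares of the variance can be estimated at the i.i.d. rate, up to a logarithm, even when the mean cannot be estimated consistently. For sites in a lattice of side $L$, the bound $K\log^2L/N$ holds for every nondegenerate stationary correlation. For nonseparable fields with independent scores, every well-separated eigenfunction of the estimator is close to a true principal component. We also show that an extra factor of nearly logarithmic size is unavoidable on lattices, and that uniform consistency is impossible if both the sites and the stationary correlation are unrestricted.

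## 1. Introduction

This paper concerns the principal component analysis of curves collected at spatial locations. One curve $X(s_n)$ is recorded at each of $N$ sites, and there is no replication. Networks of weather stations and ionosondes produce such data. These networks are dense in a few regions and sparse elsewhere, so many of the curves are nearly copies of one another.

Hörmann and Kokoszka [11] bounded the errors of the sample mean and the sample covariance operator in terms of the decay of dependence and the dispersion of the sites. They also proved that, for Gaussian fields sampled at sites converging to a point, the uncentered sample covariance operator converges to a random operator of rank one. Its eigenfunctions then fail to estimate the functional principal components (FPC's). Gromenko *et al.* [8] proposed weighted estimators to reduce the effect of clusters. The later consistency theory of Liu *et al.* [14], Kuenzer *et al.* [13] and Zhang and Li [20] relies on weak dependence and on sites that spread out. For the mean, Dette and Hu [7] find that under dense sampling the effective number of curves is of the order of the volume of the domain.

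Positive results on bounded domains use specific knowledge of the spatial correlation. If the field is separable and the correlation is known, the curves can be transformed into an i.i.d. sample. Velandia *et al.* [18] studied maximum likelihood for a bivariate process with exponential correlation. Closest to our problem, Datta and Stein [6] estimate the regression slope between two fields by local differencing, assuming that the covariances have a power-type singularity at the origin. Castruccio [4] estimates the high-frequency expansion of a power-law spectral density from continuous or gridded data. These results restrict the design, and they do not cover analytic correlations such as the one in the counterexample of [11].

We show that, for a large nonparametric class of separable Gaussian fields, the design has almost no effect on the rate at which the FPC's can be estimated. We need no separation or density of the sites, no rate of decay of the correlation, and no bound on its smoothness or range.

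The estimator replaces the sample variance of a projection of the data by $|P|^{2/m}$. Here $P$ is a homogeneous polynomial of degree $m\approx N$ that has only logarithmic degree in each of the directions from which the spatial covariance is built. A variance inequality makes $|P|^{2/m}$ concentrate, however ill-conditioned that covariance may be. The polynomial is found by counting dimensions, as is customary in the polynomial method (Guth [10]).

Section 2 sets out the model and the estimator. Section 3 contains the consistency results, and Section 4 the lower bounds. All proofs are in Section 5.

## 2. Preliminaries and assumptions

The curves belong to a separable real Hilbert space $H$ of dimension at least 2, for instance $L^2([0,1])$. We write $(x\otimes y)(z)=\langle x,z\rangle y$, and $\|\cdot\|_{\mathcal S}$ for the Hilbert–Schmidt norm. For symmetric matrices, $R\preceq R'$ means that $R'-R$ is nonnegative definite. The sites are distinct and $N\ge3$. The letters $K$ and $c$ denote positive constants that depend at most on $d$ and may change from line to line.

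### 2.1. Functional principal components

We work with the Gaussian model with independent scores, in which Proposition 8 of [11] established inconsistency.

**Assumption 1.** For some $\mu\in H$ and some orthonormal basis $\{e_j\}$,
$$X(s)=\mu+\sum_j\xi_j(s)e_j .$$
The $\xi_j$ are independent centered stationary Gaussian fields with variances $\lambda_j\ge0$ and correlation functions $\rho_j$, and $0<\sum_j\lambda_j<\infty$.

All of $\mu,e_j,\lambda_j,\rho_j$ are unknown. The covariance operator is $C=\sum_j\lambda_je_j\otimes e_j$, and the $e_j$ are the FPC's. The operator $C/\operatorname{tr}C$ determines the FPC's, their order, and the fractions of variance they explain. The field is *separable* if all $\rho_j$ equal one function $\rho$. We set
$$R_j=\big(\lambda_j\rho_j(s_n-s_\ell)\big)_{n,\ell\le N}.$$

### 2.2. Dependence assumptions and sampling points

We use either of two assumptions. The first puts no condition on the sites.

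**Assumption 2.** Each $\rho_j$ has the form
$$\rho_j(h)=\tau_j\mathbf 1\{h=0\}+\int_{\mathbb R^d}\cos(\omega\cdot h)f_j(|\omega|)\,d\omega, \tag{1}$$
where $\tau_j\ge0$ and $f_j\ge0$ is nonincreasing on $(0,\infty)$.

**Example 1.** Every mixture of the functions $\exp(-a|h|^2)$, $a>0$, has the form (1). This includes the Matérn, powered exponential and rational quadratic families with arbitrary parameters. A nugget may be present or absent. Long memory and analytic sample paths are allowed.

The second assumption puts no shape condition on the correlations.

**Assumption 3.** The sites belong to the image of $\{0,\dots,L\}^d$ under a known invertible affine map, where $L\ge2$. The matrix $\sum_jR_j$ is nonsingular.

Here the sites may be any subset of the lattice, and the mesh is arbitrary. The quantity $\log L$ is proportional to the number of digits in the coordinates. We write
$$r_N=\frac{\log^2N}{N}\ \text{ under Assumption 2},\qquad r_N=\frac{\log^2L}{N}\ \text{ under Assumption 3}.$$

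### 2.3. The estimator

A *contrast form* of degree $m\ge1$ is a nonzero real homogeneous polynomial $P$ of degree $m$ in the differences $x_1-x_N,\dots,x_{N-1}-x_N$. We regard it as a function on $\mathbb R^N$.

Let $\Pi$ be the projection onto the span of the curves $X(s_n)-X(s_N)$. Given the data, let $W$ be a standard normal vector in this span, and let $E_W$ denote integration over $W$ alone. Define
$$D(W)=\big|P\big(\langle X(s_1),W\rangle,\dots,\langle X(s_N),W\rangle\big)\big|^{2/m},$$
$$\widehat\Theta_N=\frac{E_W[D(W)(W\otimes W-\Pi)]}{2E_WD(W)}. \tag{2}$$
This is a symmetric operator of finite rank, and it does not depend on $\mu$. If $P$ is the sample variance, then $\widehat\Theta_N$ is the centered sample covariance operator divided by its trace. Our choice of $P$ is guided by the following notions.

**Definition 1.** Let $V\subset\mathbb R^N$.

(i) $P$ has *degree at most $q$ along $V$* if $t\mapsto P(x+tv)$ has degree at most $q$ for all $x\in\mathbb R^N$ and $v\in V$.

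(ii) $\mathcal K(V)$ is the convex cone of finite sums $\sum_iw_iv_iv_i^{\top}$ with $w_i\ge0$ and $v_i\in V$. A positive definite matrix $R$ is *$\Lambda$-generated by $V$* if $R\preceq R'\preceq\Lambda R$ for some $R'\in\mathcal K(V)$.

(iii) $\dim_k(V)$ is the dimension of the span of the tensors $v^{\otimes k}$, $v\in V$.

## 3. Consistency of the estimated principal components

Our main result is the following.

**Theorem 1.** *Let Assumption 1 hold, together with Assumption 2 or 3. There is a contrast form $P$, depending only on the sites and on which assumption is made, such that*
$$E\|\widehat\Theta_N-A_N\|_{\mathcal S}^2\le Kr_N \tag{3}$$
*for a nonrandom operator of the form $A_N=\sum_ja_{j,N}\,e_j\otimes e_j$. If the field is separable, then $A_N=C/\operatorname{tr}C$.*

Under Assumption 2 the bound is the same for infill, nearly infill and increasing domain sampling, which are Types A, B and C of [11]. By conditioning, it also holds for random distinct sites that are independent of the field.

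**Corollary 1.** *Let $\widehat\Theta_N$ be as in Theorem 1.*

(i) *Let $\hat v$ be a unit eigenfunction of $\widehat\Theta_N$, chosen in any measurable way. Let $\hat\gamma$ be the distance from its eigenvalue to the rest of the spectrum, with $\hat\gamma=0$ for a multiple eigenvalue. Then*
$$E\Big[\hat\gamma^2\min_j\big(1-\langle\hat v,e_j\rangle^2\big)\Big]\le Kr_N .$$

(ii) *Suppose the field is separable. Let $\lambda_j$ be the $j$th largest eigenvalue of $C$, and suppose that $\gamma_j=\inf_{i\ne j}|\lambda_i-\lambda_j|/\operatorname{tr}C>0$. Let $\hat\theta_j$ be the $j$th largest eigenvalue of $\widehat\Theta_N$, with unit eigenfunction $\hat v_j$. Then*
$$E\big(\hat\theta_j-\lambda_j/\operatorname{tr}C\big)^2\le Kr_N,\qquad E\big[1-\langle\hat v_j,e_j\rangle^2\big]\le Kr_N/\gamma_j^2 .$$

Part (i) does not require separability, and the gap in it is observable. It shows that $\widehat\Theta_N$ does not produce well-separated spurious components.

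**Example 2.** In Example 7 of [11], $\rho(h)=e^{-h^2}$, $s_n=1/n$, and the nonzero eigenvalues are $1$ and $\lambda<1$. The first empirical FPC has a random limit. For the same data, Corollary 1 gives
$$E\big[1-\langle\hat v_1,e_1\rangle^2\big]\le\frac{K\log^2N}{(1-\lambda)^2N}.$$

Theorem 1 follows from three propositions. The first reduces the statistical problem to an algebraic one.

**Proposition 1.** *Let Assumption 1 hold. Suppose that every convergent sum $\sum_jw_jR_j$ with all $w_j>0$ is $\Lambda$-generated by $V$. If $P$ is a contrast form of degree $m$ with degree at most $q$ along $V$, then the conclusions of Theorem 1 hold with $\Lambda Nq^2/m^2$ in place of $r_N$.*

The second supplies the polynomial.

**Proposition 2.** *If $\dim_k(V)<2^k$, there is a contrast form of degree $N-2$ with degree at most $k-1$ along $V$.*

The third shows that a small set of directions generates the whole class (1), whatever the sites are.

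**Proposition 3.** *For any distinct sites there is a set $V\subset\mathbb R^N$ with*
$$\dim_k(V)\le KN^6+2N^2(kN)^d,\qquad k\ge1,$$
*such that the matrix $(\rho(s_n-s_\ell))$ is 4-generated by $V$ for every correlation function $\rho$ of the form (1).*

For general sites, $P$ is obtained from a linear system of exponential size. Theorem 1 is therefore a statement about the information in the data, and we do not claim an efficient algorithm. On full grids there is an explicit choice.

**Example 3.** Let the sites form a rectangular grid with $\ell_i\ge2$ points in direction $i$, indexed by integer vectors starting at $0$. Let $y$ be the array of first differences of $x$ in the first direction. Put $I=\prod_i\{0,\dots,\lfloor\ell_i/2\rfloor-1\}$ and
$$P(x)=\det\big(y_{a+b}\big)_{a,b\in I}.$$
This Hankel determinant has degree $|I|\ge3^{-d}N$. It is nonzero, because taking $y$ to be the indicator of the largest element of $I$ gives a permutation matrix. Adding a sinusoid to $x$ changes the matrix by one of rank at most 2, so $P$ has degree at most 2 along sinusoids. By (9) below and Proposition 1, the bound (3) holds under Assumption 3 with $K/N$ on the right. Low-rank perturbations are a familiar source of concentration for random matrices; see Guntuboyina and Leeb [9].

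Suppose that the spectral densities are only within a common factor $\Lambda$ of densities of the form (1), as for an anisotropic Matérn model. Propositions 1–3 then give (3) with $K\Lambda$ in place of $K$.

We can also identify $A_N$ when the field is approximately separable.

**Proposition 4.** *In the setting of Theorem 1, let $R$ be the nonsingular matrix at the sites of a correlation function allowed by the assumption in force. Suppose that, for some $b_j\ge0$ and $\Delta\ge1$,*
$$R_j=b_jR^{1/2}(I+E_j)R^{1/2},\qquad I+E_j\succeq I/\Delta,\qquad\|E_j\|_{\mathcal S}\le\Delta .$$
*Then*
$$E\bigg\|\widehat\Theta_N-\frac{\sum_jb_j\,e_j\otimes e_j}{\sum_jb_j}\bigg\|_{\mathcal S}^2\le K\Delta^4r_N .$$

**Example 4.** Let the sites lie in a fixed bounded set, with $d\le3$. Let $\rho_j$ be Matérn with smoothness $\nu$ and inverse range $\alpha_j$, where the $\alpha_j$ take finitely many values. By Zhang [19], two such scalar fields have equivalent laws on that set if they share the value of $\lambda\alpha^{2\nu}$. The Feldman–Hájek theorem [2] then gives the hypothesis of Proposition 4, with $b_j=\lambda_j\alpha_j^{2\nu}$ and with $\Delta$ independent of the sites. Hence an eigenfunction of $\widehat\Theta_N$ estimates $e_j$ with squared error $O(\log^2N/N)$ whenever $b_j>0$ differs from all other $b_i$.

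This condition is necessary. If $b_i=b_j>0$, the law of $(\xi_i,\xi_j)$ is equivalent to that of an i.i.d. pair. Rotating $e_i,e_j$ in their plane then gives an equivalent law, so no estimator recovers them, even if $\lambda_i\ne\lambda_j$.

In this model the mean is not consistently estimable, even under separability, because constants belong to the Cameron–Martin space. If $C$ has finite rank, neither is $\operatorname{tr}C$: one may double every $\lambda_j$ and halve every $\alpha_j^{2\nu}$. This explains the normalization in Theorem 1.

## 4. Lower bounds and inconsistency

Some distributional assumption is needed in Theorem 1. If $X(s)=Z(s)Y$, with a scalar field $Z$ and an independent centered curve $Y$, then the covariance is separable, but the data contain only one draw of $Y$. We now show that Assumptions 2 and 3 cannot both be dropped either.

Fix a plane in $H$. Consider the separable fields of Assumption 1 with $\mu=0$, $\lambda_1=2$, $\lambda_2=1$, no other nonzero eigenvalues, and $e_1,e_2$ in this plane. Let $\rho$ be any continuous stationary correlation function whose matrix at the design $\mathfrak S$ is nonsingular. Put
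$$\mathfrak M(\mathfrak S)=\inf_{\hat v}\sup E\big[1-\langle\hat v,e_1\rangle^2\big],$$
where the infimum is over all estimators of unit norm and the supremum is over these fields.

**Theorem 2.** (i) *For every design, $\mathfrak M(\mathfrak S)\ge c/N$. This remains true if $\rho$ is fixed and known.*

(ii) *For all integers $b\ge3$ and $M\ge1$, there is a set $\mathfrak S$ of $N=bM$ integer points of $[0,Mb^{15b}]$, placed on a coordinate axis, such that*
$$\mathfrak M(\mathfrak S)\ge c/M=cb/N .$$

Part (i) shows that the rates of Corollary 1(ii) are optimal up to the logarithmic factor for every design, and that the rate in Example 3 is exact.

Taking $M=1$ in (ii) gives arbitrarily large designs on which no estimator is uniformly consistent. Taking $M=b^{15b}$ gives designs with $L\le N^2$ and
$$\frac{c\log N}{N\log\log N}\le\mathfrak M(\mathfrak S)\le\frac{K\log^2N}{N}.$$
So irregular designs can be strictly harder than full grids. We have not determined the exact power of the logarithm, nor whether one is needed under Assumption 2.

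## 5. Proofs of the results of Sections 3 and 4

We begin with two lemmas. The first is a known Efron–Stein inequality of Brascamp–Lieb type; see Courtade [5] and, for related inequalities, Barthe *et al.* [1]. We include its short proof.

**Lemma 1.** *Let $g$ be standard normal in $\mathbb R^N$. Let the unit vectors $u_i$ and weights $c_i\ge0$ satisfy $\sum_ic_iu_iu_i^\top\succeq I$, and put $\Pi_i=I-u_iu_i^\top$. Then, for square integrable $F=F(g)$,*
$$\operatorname{Var}F\le\sum_ic_i\,E\operatorname{Var}(F\mid\Pi_ig).$$

**Proof.** Identify the $k$th Wiener chaos component of $F$ isometrically with a symmetric tensor $F_k$. Conditioning on $\Pi_ig$ acts on it as $\Pi_i^{\otimes k}$ (Janson [12], Chapter 4). Hence
$$E\operatorname{Var}(F\mid\Pi_ig)=\sum_{k\ge1}\big\langle F_k,(I-\Pi_i^{\otimes k})F_k\big\rangle .$$
Now $I-\Pi_i^{\otimes k}\succeq u_iu_i^\top\otimes I^{\otimes(k-1)}$. Multiplying by $c_i$ and summing gives the claim. ∎

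**Lemma 2.** *Let $p$ be a polynomial of degree at most $q\le m$ in a scalar standard normal variable $g$. Then*
$$\operatorname{Var}|p(g)|^{2/m}\le K(q/m)^2E|p(g)|^{4/m}.$$

**Proof.** For $\zeta\in\mathbb C$ put $T_\zeta=|g-\zeta|/(1+|\zeta|)$. Then $T_\zeta\le1+|g|$. Also $\Pr(T_\zeta<x)\le Kx$ for $x\le1/4$, uniformly in $\zeta$. Indeed, this event confines $g$ to an interval of length at most $2x(1+|\zeta|)$, on which $|g|\ge|\zeta|/2$ if $|\zeta|\ge1$. It follows that $Z_\zeta=\log T_\zeta-E\log T_\zeta$ satisfies
$$EZ_\zeta^4\le K,\qquad Ee^{8Z_\zeta}\le K .$$

We may assume that $p$ is not constant. Let $Z$ be the average of $Z_\zeta$ over the roots of $p$. By convexity, $Z$ satisfies the same two bounds. We have $|p(g)|^{2/m}=ae^{\theta Z}$ with $a>0$ and $\theta=2\deg(p)/m\le2$. By Cauchy–Schwarz,
$$\operatorname{Var}e^{\theta Z}\le E(e^{\theta Z}-1)^2\le\theta^2E\big[Z^2\max(1,e^{4Z})\big]\le K\theta^2 .$$
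Finally, $Ee^{2\theta Z}\ge1$ by Jensen's inequality. ∎

We also use the moment comparison of Carbery and Wright [3]. For every polynomial $Q$ of degree at most $m$ in a Gaussian vector of any finite dimension,
$$\big(E|Q|^{4/m}\big)^{1/2}\le K\,E|Q|^{2/m}, \tag{4}$$
with an absolute constant $K$.

**Proof of Proposition 1.** We may assume $q\le m$.

*Step 1: scalar fields.* Let $z=R^{1/2}g$, where $R\preceq\sum_iw_iv_iv_i^\top\preceq\Lambda R$ with nonzero $v_i\in V$. Put
$$u_i=R^{-1/2}v_i/|R^{-1/2}v_i|,\qquad c_i=w_i|R^{-1/2}v_i|^2 .$$
Then $\sum_i c_iu_iu_i^\top\succeq I$, and taking traces gives $\sum_i c_i\le\Lambda N$. Given $\Pi_ig$, the vector $z$ moves on a line parallel to $v_i$. So $P(z)$ is a polynomial of degree at most $q$ in the standard normal variable $u_i^\top g$. Lemmas 1 and 2 give
$$\operatorname{Var}|P(z)|^{2/m}\le\varepsilon\,E|P(z)|^{4/m},\qquad\varepsilon=K\Lambda Nq^2/m^2 .$$
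If $\varepsilon\le1/2$, it follows that
$$\operatorname{Var}|P(z)|^{2/m}\le2\varepsilon\big(E|P(z)|^{2/m}\big)^2. \tag{5}$$

*Step 2: the estimator in coordinates.* Let $W_1,W_2,\dots$ be i.i.d. standard normal variables independent of the data. For functions $F$ of this sequence write $\|F\|_2^2=E_WF^2$. When $E_WF>0$, define the operator $\Phi(F)$ by
$$\langle\Phi(F)e_i,e_j\rangle=\frac{E_W[F\,(W_iW_j-\delta_{ij})]}{2E_WF}.$$
The variables $(W_i^2-1)/\sqrt2$ and $W_iW_j$, $i<j$, are orthonormal. Bessel's inequality therefore gives $\|\Phi(F)\|_{\mathcal S}\le\|F\|_2/E_WF$. Since $(E_WF)\Phi(F)$ is linear in $F$, it also gives
$$\|\Phi(F)-\Phi(F')\|_{\mathcal S}\le\big(1+\|\Phi(F)\|_{\mathcal S}\big)\frac{\|F-F'\|_2}{E_WF'}. \tag{6}$$

Realize the vector in (2) as $W=\sum_jW_j\Pi e_j$. Since $P$ depends only on differences,
$$D=|P(x)|^{2/m},\qquad x_n=\sum_jW_j\xi_j(s_n).$$
Given the data, the residuals $W_j-\langle W,e_j\rangle$ are independent of $W$ and have covariances $\langle(I-\Pi)e_i,e_j\rangle$. Hence $\widehat\Theta_N=\Phi(D)$.

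*Step 3: the centering.* Given $(W_j)$, the vector $x$ is centered normal with covariance $R(W)=\sum_jW_j^2R_j$. Almost surely this matrix is $\Lambda$-generated by $V$, and in particular nonsingular. Thus $D>0$ almost surely, and (2) is well defined.

Let $\kappa=E[D\mid(W_j)]$ and $A_N=\Phi(\kappa)$. We have $E_W\kappa<\infty$, since $D$ is bounded by a multiple of $|x|^2$. By (4), $\|D\|_2\le KE_WD$ for almost every realization of the data. Minkowski's inequality then gives $\|\kappa\|_2\le KE_W\kappa$. In particular,
$$\|\widehat\Theta_N\|_{\mathcal S}\le K,\qquad\|A_N\|_{\mathcal S}\le K. \tag{7}$$
This proves the bound if $\varepsilon>1/2$. Otherwise (5) yields
$$E\|D-\kappa\|_2^2\le2\varepsilon\|\kappa\|_2^2\le K\varepsilon(E_W\kappa)^2,$$
and the bound follows from (6) and (7).

The function $\kappa$ depends only on the squares $W_j^2$, so $A_N$ is diagonal in the basis $\{e_j\}$. In the separable case, $R(W)$ is a fixed matrix times $\sum_j\lambda_jW_j^2$. Since $|P|^{2/m}$ is homogeneous of degree 2, $\kappa$ is a constant multiple of $\sum_j\lambda_jW_j^2$. Therefore $A_N=C/\operatorname{tr}C$. ∎

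**Proof of Proposition 2.** Put $m=N-2$. If $k>m$, any contrast form of degree $m$ will do, so let $k\le m$. The homogeneous polynomials of degree $j$ in the $N-1$ differences form a space of dimension $d_j=\binom{j+m}{j}$. For $1\le j\le m$,
$$d_{j-1}/d_j=j/(j+m)\le1/2 .$$

We need $\partial_v^kP=0$ for all $v\in V$, where $\partial_v$ is the directional derivative. The polynomial $\partial_v^kP$ is homogeneous of degree $m-k$ in the differences, and it depends linearly on $v^{\otimes k}$. So it suffices to impose the condition for $\dim_k(V)$ vectors. The number of resulting linear equations is at most
$$\dim_k(V)\,d_{m-k}<2^k\,2^{-k}d_m=d_m .$$
As $P$ has $d_m$ coefficients, there is a nonzero solution. ∎

Below we use the standard fact that an integrable function with values in a finite-dimensional convex cone containing $0$ has its integral in that cone.

**Proof of Proposition 3.** For $a\in\mathbb R^N$ and $t>0$ put
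$$h(\omega)=\sum_na_ne^{i\omega\cdot s_n},\qquad a^\top Q_ta=\int_{|\omega|\le t}|h(\omega)|^2d\omega .$$
The symmetric matrices $Q_t$ are positive definite, continuous and increasing in $t$. A radially nonincreasing density is a mixture of indicators of balls. So the matrix of (1) equals $\tau I+\int Q_t\,dG(t)$ for a measure $G$ on $(0,\infty)$.

We put the coordinate vectors in $V$. It then suffices to find $Q_t'\in\mathcal K(V)$, measurable in $t$, with
$$Q_t\preceq Q_t'\preceq4Q_t. \tag{8}$$

Let $B=K_1^N$, where $K_1=K_1(d)$ is large. Call $t$ *critical* if $t|s_n-s_\ell|\in[1/B,B]$ for some pair of sites.

*Step 1: critical scales.* We use Nazarov's form of Turán's lemma [15]. It states that if $p(x)=\sum_{n\le N}a_ne^{i\beta_nx}$ with real $\beta_n$, and $E$ is a subset of positive measure of an interval $J$, then
$$\sup_J|p|\le(K|J|/|E|)^{N-1}\sup_E|p| .$$
Apply it to $p(x)=h(x\theta)$ with $|\theta|=1$ and $J=[0,2t]$. Take for $E$ the part of $[t/2,t]$ on which $|p|^2$ is at most twice its average over $[t/2,t]$. Then $|E|\ge t/4$, and so
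$$\int_0^{2t}|p(x)|^2x^{d-1}dx\le K^N\int_{t/2}^t|p(x)|^2x^{d-1}dx .$$
Integration over $\theta$ gives $Q_{2t}\preceq K^NQ_t$, whatever the sites are.

Consequently $\log\det Q$ increases by at most $KN^2$ on $[t,2t]$. Split $[t,2t]$ into at most $KN^2$ intervals $[t',t'']$ on each of which the determinant at most doubles. The eigenvalues of $Q_{t'}^{-1}Q_{t''}$ are at least 1 and have product at most 2, so $Q_{t''}\preceq2Q_{t'}$. Thus $Q_{t''}$ can serve as $Q'$ in (8) throughout $[t',t'']$, and we add an eigenbasis of $Q_{t''}$ to $V$.

The critical scales are covered by $KN^2\log B\le KN^3$ intervals of the form $[t,2t]$. So this step adds at most $KN^6$ vectors.

*Step 2: noncritical scales.* If $t$ is not critical, the relation $t|s_n-s_\ell|<1/B$ is an equivalence relation, because $2/B<B$. For each class $I$, let $x_I$ be its site of smallest index. For $|\omega|\le1$ write
$$h(t\omega)=\sum_Ie^{it\omega\cdot x_I}h_I(\omega),\qquad h_I(\omega)=\sum_{n\in I}a_ne^{it\omega\cdot(s_n-x_I)} .$$
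Let $p_I$ be the Taylor polynomial of $h_I$ at $0$ of degree $N-1$. In this step $\|\cdot\|$ is the $L^2$ norm on the unit ball.

For any polynomial $p$ of degree less than $N$, the moduli of the coefficients sum to at most $K^N\|p\|$. This follows by expanding $p$ in products of Legendre polynomials on a cube inside the ball.

Fix $\omega$. Put $y_n=t\omega\cdot(s_n-x_I)$ and $m_k=\sum_{n\in I}a_ny_n^k$, so that $|y_n|\le1/B$ and $h_I(\omega)=\sum_ki^km_k/k!$. The sequence $m_k$ obeys the linear recurrence with characteristic polynomial $\prod_{n\in I}(y-y_n)$. Hence, for $k\ge N$,
$$|m_k|\le\big((1+1/B)^N-1\big)\max_{j<k}|m_j|\le(2N/B)\max_{j<k}|m_j| .$$
Since $2N\le B$, induction allows us to restrict the last maximum to $j<N$. Using $\sum_{k\ge N}1/k!\le2/N!$, we obtain
$$|h_I(\omega)-p_I(\omega)|\le\frac4B\max_{j<N}\frac{|m_j|}{j!}\le\frac{K^N}B\|p_I\| .$$
The last inequality holds because $i^jm_j/j!$ is the homogeneous part of $p_I$ of degree $j$, evaluated at $\omega$.

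For distinct classes, $t|x_I-x_J|>B$. One integration by parts gives
$$\bigg|\int_{|\omega|\le1}p_I\overline{p_J}\,e^{it\omega\cdot(x_I-x_J)}d\omega\bigg|\le\frac{K^N}B\|p_I\|\,\|p_J\| .$$
The constants in the last two displays do not depend on $K_1$, and there are at most $N$ classes. For $K_1$ large enough, therefore,
$$\tfrac12t^d\sum_I\|p_I\|^2\le a^\top Q_ta\le2t^d\sum_I\|p_I\|^2 .$$
Define $a^\top Q_t'a$ to be the right-hand side. Then (8) holds, and $Q'_t$ is piecewise continuous in $t$.

We have $p_I(\omega)=a^\top u_I(t\omega)$, where
$$u_I(\omega)_n=\mathbf 1\{n\in I\}\sum_{j<N}\frac{(i\omega\cdot(s_n-x_I))^j}{j!}.$$
Add the vectors $\operatorname{Re}u_I(\omega)$ and $\operatorname{Im}u_I(\omega)$, $\omega\in\mathbb R^d$, to $V$. Then $Q_t'\in\mathcal K(V)$.

Each class is the set of sites in a ball centered at a site, so at most $N^2$ classes occur over all $t$. We have thus added the ranges of at most $2N^2$ polynomial maps $v(\omega)$ of degree less than $N$. For each of them, $v(\omega)^{\otimes k}$ has degree less than $kN$, so its values span a space of dimension at most $(kN)^d$. This gives the bound on $\dim_k(V)$. ∎

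**Proof of Theorem 1.** Under Assumption 2, take $V$ from Proposition 3. The class (1) is closed under countable mixtures, so the hypothesis of Proposition 1 holds with $\Lambda=4$. Moreover, $\dim_k(V)<2^k$ for some $k\le K\log N$.

Under Assumption 3, change coordinates so that $s_n\in\{0,\dots,L\}^d$. Let $V$ consist of the vectors $v_\omega=(\cos\omega\cdot s_n)_n$ and $v'_\omega=(\sin\omega\cdot s_n)_n$. By Herglotz's theorem, every stationary covariance matrix at these sites has the form
$$\int\big(v_\omega v_\omega^\top+v_\omega'v_\omega'^\top\big)\,dF(\omega)\in\mathcal K(V). \tag{9}$$
The sums $\sum_j w_jR_j$ with $w_j>0$ are nonsingular, so the hypothesis of Proposition 1 holds with $\Lambda=1$. The $k$th tensor powers of $v_\omega$ and $v'_\omega$ are trigonometric polynomials in $\omega$ with frequencies in $\{-kL,\dots,kL\}^d$. Hence $\dim_k(V)\le2(2kL+1)^d$, which is less than $2^k$ for some $k\le K\log L$.

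In both cases, Propositions 2 and 1 complete the proof. ∎

**Proof of Corollary 1.** We use the usual perturbation argument. Put $\delta=\|\widehat\Theta_N-A_N\|_{\mathcal S}$ and $a_i=a_{i,N}$. For any eigenpair $(\hat\theta,\hat v)$ of $\widehat\Theta_N$ with $\|\hat v\|=1$,
$$\sum_i(a_i-\hat\theta)^2\langle\hat v,e_i\rangle^2\le\delta^2. \tag{10}$$

For (i), it suffices to find $j$ with $\hat\gamma^2(1-\langle\hat v,e_j\rangle^2)\le4\delta^2$. This is trivial if $\delta\ge\hat\gamma/2$. Otherwise, use (10) to choose $j$ with $|a_j-\hat\theta|\le\delta$. The spectrum of $\widehat\Theta_N$ on $\hat v^\perp$ is then at distance at least $\hat\gamma/2$ from $a_j$. Since $\|(\widehat\Theta_N-a_j)e_j\|\le\delta$, the claim follows.

For (ii), Weyl's inequality gives $|\hat\theta_j-a_j|\le\delta$. If $\delta<\gamma_j/2$, then $|a_i-\hat\theta_j|\ge\gamma_j/2$ for $i\ne j$, and (10) gives $1-\langle\hat v_j,e_j\rangle^2\le4\delta^2/\gamma_j^2$. If $\delta\ge\gamma_j/2$, this inequality is trivial. ∎

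**Proof of Proposition 4.** We keep the notation of the proof of Proposition 1, so that $\varepsilon\le Kr_N$. By (7) we may assume $\Delta^4\varepsilon\le1/2$. Note that $\sum_j b_j<\infty$, since $b_jR\preceq\Delta R_j$.

Put $F=\sum_jb_jW_j^2$. Then $R(W)=F\,R^{1/2}(I+\bar E)R^{1/2}$, where $\bar E$ is a convex combination of the $E_j$. For $0\le u\le1$, let $z_u$ be centered normal with covariance $R^{1/2}(I+u\bar E)R^{1/2}$. This matrix is a nonnegative combination of $R$ and $R(W)$, so (5) applies to $z_u$.

Let $\psi(u)=E|P(z_u)|^{2/m}$. Then $\psi'(u)$ is the covariance of $|P(z_u)|^{2/m}$ with the score for $u$. The variance of this score is
$$\tfrac12\|(I+u\bar E)^{-1}\bar E\|_{\mathcal S}^2\le\Delta^4/2 .$$
By (5), $|\psi'|\le\Delta^2\sqrt\varepsilon\,\psi$. Since $\kappa=F\psi(1)$, we get
$$|\kappa-\psi(0)F|\le2\Delta^2\sqrt\varepsilon\,\psi(0)F .$$
The number $\psi(0)$ does not depend on $W$, and $\|F\|_2\le\sqrt3E_WF$. Hence (6) gives $\|A_N-\Phi(F)\|_{\mathcal S}\le K\Delta^2\sqrt\varepsilon$. As $\Phi(F)=\sum_j b_je_j\otimes e_j/\sum_j b_j$, the result follows from (3). ∎

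For the lower bounds, identify the fixed plane with $\mathbb R^2$. Let $C_\eta$ be $\operatorname{diag}(2,1)$ rotated through the angle $\eta$. Let $\mathcal N_\eta$ be the law on $\mathbb C^2\cong\mathbb R^4$ under which the real and imaginary parts are independent $N(0,C_\eta)$ vectors. This law is invariant under multiplication by $e^{i\theta}$. The next lemma uses a regularized integration by parts, as in Nourdin and Poly [16].

**Lemma 3.** *Let $G_1,\dots,G_4$ be i.i.d. with law $\mathcal N_\eta$. Given $G=(G_a)$, let $\nu_G$ be the law of $U(\theta)=\sum_aG_ae^{i\theta_a}$, with $\theta$ uniform on the 4-torus. Then, for $h\in\mathbb R^4$,*
$$E\|\nu_G(\cdot-h)-\nu_G\|_{TV}\le K|h|^{1/5}.$$

**Proof.** We may assume $0<|h|\le1$. Let $J(\theta)$ be the Jacobian matrix of $U$, and let $\delta=\det J$. For fixed $\theta$ the columns of $J$ are i.i.d. with law $\mathcal N_\eta$. So $|\delta|$ is a fixed multiple of a product of four independent chi variables, and $E|\delta|^{-1/2}\le K$.

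For $0<\gamma\le1$, split the uniform measure using the weights $\chi=\delta^2/(\delta^2+\gamma^2)$ and $1-\chi$. Since $1-\chi\le(\gamma/|\delta|)^{1/2}$, the second part has expected mass at most $K\gamma^{1/2}$.

For the first part, let $\varphi$ be smooth with $|\varphi|\le1$. Then
$$\int(\partial_h\varphi)(U)\,\chi\,d\theta=-\int\varphi(U)\operatorname{div}\bigg(\frac{\delta\,\operatorname{adj}(J)h}{\delta^2+\gamma^2}\bigg)d\theta .$$
The right-hand side is at most $K(1+|G|)^7|h|/\gamma^2$ in modulus. Apply this to $\varphi(\cdot+uh)$ and integrate over $u\in[0,1]$. It follows that a shift by $h$ changes the image of the first part by at most the same amount in total variation. Taking $\gamma=|h|^{2/5}$ gives the result. ∎

**Proof of Theorem 2.** Suppose that an experiment has Fisher information at most $KM$ for $\eta$, uniformly in $\eta$, where $M\ge1$. For small $c$, the laws at $\eta=0$ and $\eta=c/\sqrt M$ are then within Hellinger distance $1/2$. The loss equals $\frac12\|\hat v\otimes\hat v-e_1\otimes e_1\|_{\mathcal S}^2$, so Le Cam's two-point bound [17] shows that the maximal risk is at least $c/M$.

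If $\rho$ is known, the data are equivalent to $N$ independent $N(0,C_\eta)$ vectors. This proves (i). For (ii), we put a prior on $\rho$ and bound the information in the resulting mixture by $KM$.

*Step 1: the design and the prior.* Put $\beta=b^{15}$ and $\sigma=b^{-13}$. The sites are
$$s_{tj}=\beta^{t-1}+j\beta^b,\qquad1\le t\le b,\quad0\le j<M .$$
For $0\le k<M$ and $1\le a\le4$, let $\ell_{ka}$ be independent and uniform on $\{0,\dots,\beta^b-1\}$. Set
$$\omega_{ka}=2\pi\beta^{-b}(\ell_{ka}+k/M),\qquad\theta_{kat}=\omega_{ka}\beta^{t-1}.$$
Then $\omega_{ka}s_{tj}\equiv\theta_{kat}+2\pi jk/M$ modulo $2\pi$.

Let all $G_{ka}$ and $w_{kt}$ be i.i.d. with law $\mathcal N_\eta$, independent of the $\ell_{ka}$. Define
$$Y_{kt}=\sum_aG_{ka}e^{i\theta_{kat}}+\sigma w_{kt},\qquad X(s_{tj})=\frac{\sum_k\operatorname{Re}\big(e^{2\pi ijk/M}Y_{kt}\big)}{\sqrt{M(4+\sigma^2)}} .$$
Given the frequencies, these data have the law of a separable Gaussian field with covariance operator $C_\eta$ and correlation
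$$\rho(h)=\frac{\sum_{k,a}\cos(\omega_{ka}h_1)+M\sigma^2(1-|h_1|)_+}{M(4+\sigma^2)},$$
where $h_1$ is the coordinate along the axis that carries the sites. This function is continuous, and its matrix at the sites is nonsingular.

The data are a function of the $M$ independent blocks $(G_k,Y_k)$. It therefore suffices to show that each block has information at most $K$. We fix $k$ and omit it from the notation.

*Step 2: the score of one block.* The score of $(\ell,G,w)$ for $\eta$ is $S_G+S_w$. Here $ES_G^2\le K$, and $S_w$ is a sum of $b$ independent centered quadratic polynomials in the $w_t$, with bounded coefficients. Thus $ES_w^4\le Kb^2$.

The score of $(G,Y)$ is $S_G+\psi$, where $\psi=E[S_w\mid G,Y]$. By Hölder's inequality,
$$E\psi^2\le(E|\psi|)^{2/3}(E\psi^4)^{1/3}\le K\,(b\,E|\psi|)^{2/3}.$$
Since $E|\psi|=E[S_w\operatorname{sign}\psi]$, it remains to prove that
$$|E[S_w\varphi(G,Y)]|\le K/b\qquad\text{whenever }|\varphi|\le1. \tag{11}$$

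*Step 3: independent phases.* Modulo $2\pi$, the phase $\theta_{at}$ lies in the arc of length $2\pi/\beta$ selected by the $t$th leading digit of $\ell_{a}$, written with $b$ digits in base $\beta$. These digits are independent and uniform. Choose $\tilde\theta_{at}$ uniformly in the same arc, independently for all $a,t$. The $\tilde\theta_{at}$ are then i.i.d. uniform on the circle.

Write $Y=U+\sigma w$ in $\mathbb R^{4b}$, and define $\tilde U$ like $U$ with $\tilde\theta$ in place of $\theta$. Then $E|U-\tilde U|\le K\sqrt b/\beta$.

Let $\phi$ be the density of $w$. For every unit vector $e$ we have $\int|\partial_e(S_w\phi)|\le K\sqrt b$. Hence, for fixed $G$, the map $u\mapsto E_w[S_w\varphi(G,u+\sigma w)]$ is Lipschitz with constant $K\sqrt b/\sigma$. Replacing $U$ by $\tilde U$ therefore changes the expectation in (11) by at most $Kb/(\sigma\beta)=K/b$.

Finally, $E[S_w\varphi(G,\tilde U)]=0$, because $w$ is independent of $(G,\tilde U)$. Given $G$, the law of $\tilde U$ is the product of $b$ copies of $\nu_G$. Shifting one factor at a time and using Lemma 3, we obtain
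$$\big|E[S_w\varphi(G,\tilde U+\sigma w)]\big|\le K\,E\Big[|S_w|\sum_t|\sigma w_t|^{1/5}\Big]\le Kb^{3/2}\sigma^{1/5}\le K/b .$$
This proves (11), and with it the theorem. ∎
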